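# A short proof of the Henkel–Wannerer theorem on affine Minkowski valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henkel and Wannerer proved that the only irreducible representations of $\mathrm{SL}(V)$ that carry a non-trivial continuous, translation-invariant, equivariant Minkowski valuation are $\mathbb R$, $V$ and $V^*$. Their proof uses Alesker's irreducibility theorem and the Alesker–Bernstein theorem. We give a short proof that assumes no result from valuation theory. It consists of cutting a stretched body into slabs and computing the areas of four polygons. Ludwig's characterization of the difference body and the projection body follows along the way.

## 1. Introduction

Let $V=\mathbb R^n$ with $n\ge2$. For a finite-dimensional real vector space $W$, let $\mathcal K(W)$ be the space of non-empty compact convex subsets of $W$, with the Hausdorff topology. A map $\Phi$ from $\mathcal K(V)$ to $\mathbb R$ or to $\mathcal K(W)$ is a *valuation* if
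$$\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$$
whenever $K\cup L$ is convex. In $\mathcal K(W)$ the addition is Minkowski addition, and one speaks of a *Minkowski valuation*.

Let $\rho\colon \mathrm{SL}(V)\to\mathrm{GL}(W)$ be a Lie group representation. A map $\Phi\colon\mathcal K(V)\to\mathcal K(W)$ is *equivariant* ("invariant" in [HW]) if $\Phi(gK)=\rho(g)\Phi K$ for all $g\in \mathrm{SL}(V)$ and all $K$. It is *non-trivial* if $\Phi K\ne\{0\}$ for some $K$. The following is the main theorem of [HW].

**Theorem (Henkel–Wannerer).** *Let $\Phi\colon\mathcal K(V)\to\mathcal K(W)$ be a non-trivial, continuous, translation-invariant, equivariant Minkowski valuation. If $W$ is irreducible, then $W$ is isomorphic to $\mathbb R$, $V$ or $V^*$.*

### Previous work

Ludwig [L1, L2] classified these valuations for $W=V$ and $W=V^*$. They are the non-negative multiples of the difference body and of the projection body, respectively.

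The only earlier proof of the Theorem that I know is the original one [HW, §§5–6]. It has three stages.

1. It reduces to homogeneous, even valuations with origin-symmetric values. This uses McMullen's decomposition [M], Hadwiger's characterization of volume [H] and Alesker's irreducibility theorem [A].
2. It shows that $W\cong\Lambda^kV$. This uses Klain's injectivity theorem [K] and highest weights.
3. It excludes $2\le k\le n-2$. This uses the injectivity of the spherical cosine transform and the Alesker–Bernstein theorem [AB].

The theorems in [A] and [AB] rest on the infinite-dimensional representation theory of $\mathrm{GL}_n(\mathbb R)$.

### What is new

We prove the Theorem in full generality. Of the results just listed, we keep only the textbook theorem of the highest weight. No reduction to homogeneous, even or symmetric valuations is needed.

The new ingredient is Lemma 1. If a body is stretched by a factor $s$ in one direction and compressed by the same factor in another, it can be cut into $s$ thin pieces of bounded size. Since the pieces are bounded, a valuation grows at most linearly in $s$, and this forces $W\cong\Lambda^kV$. Since the pieces are thin, the support function of $\Phi K$ must extend a multiple of the $k$-th projection function of $K$.

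For $2\le k\le n-2$, projection functions need not have a convex extension. This was discovered by Busemann, Ewald and Shephard [BES]; see also [BI] and the introduction of [Be]. We verify it directly in Lemma 3. Lemma 2 is a simple case of the classical characterizations of volume by Blaschke and Hadwiger. No novelty is claimed for these two lemmas, but both are proved in full. The plan of reaching exterior powers through highest weights is taken from [HW].

### Standard facts used

From convexity we use the basic properties of support functions, the density of polytopes, the existence of triangulations, and Blaschke's selection theorem: the convex bodies contained in a fixed cube form a compact space [S, §1.8].

From representation theory we use only the following.

**Theorem of the highest weight.** *An irreducible finite-dimensional real representation $W$ of $\mathrm{SL}_n(\mathbb R)$ has a basis of common eigenvectors for the positive diagonal matrices $\operatorname{diag}(d_1,\dots,d_n)\in \mathrm{SL}_n(\mathbb R)$. One basis vector, the highest weight vector, has eigenvalue $d_1^{p_1}\cdots d_n^{p_n}$ with integers $p_1\ge\dots\ge p_n=0$. The highest weight $(p_1,\dots,p_n)$ determines $W$ up to isomorphism. For $0\le k\le n-1$, the highest weight $(1,\dots,1,0,\dots,0)$ with $k$ ones is that of $\Lambda^k\mathbb R^n$.*

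See [Bo, Ch. VIII, §§7 and 13.1]. The statement holds over $\mathbb R$ and for the group because $\mathfrak{sl}_n(\mathbb R)$ is split and $\mathrm{SL}_n(\mathbb R)$ is connected.

## 2. Three elementary lemmas

For $2\le j\le n$ and $s\ge1$, let $g_{j,s}\in\mathrm{SL}(V)$ multiply the coordinate $x_1$ by $s$, divide $x_j$ by $s$, and fix the other coordinates. Let $P_j\colon V\to V$ be the projection that replaces $x_j$ by $0$.

**Lemma 1 (slicing).** *Let $\varphi\colon\mathcal K(V)\to\mathbb R$ be a continuous translation-invariant valuation. Suppose that, for some $j\geq 2$ and $a\in\mathbb R$,*
$$\varphi(g_{j,s}K)=s^a\varphi(K)\qquad\text{for all }K\text{ and all }s\ge1.$$

*(i) If $a>1$, then $\varphi=0$.*

*(ii) If $a=1$, then $\varphi(K)=\varphi(P_jK)$ for all $K$.*

*Proof.* Fix $K$. After a translation, $K$ lies in a cube $Q=[0,R]^n$ and the range of $x_1$ on $K$ is an interval $[0,\ell]$. The convex bodies in $Q$ form a compact space. On this space $|\varphi|$ is bounded by some $b$, and $\varphi$ is uniformly continuous, with modulus of continuity $\omega$.

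Let $s$ be a positive integer and put $M=g_{j,s}K$. The range of $x_1$ on $M$ is $[0,s\ell]$. Consider the non-empty slabs and sections
$$M_r=\{x\in M:(r-1)\ell\le x_1\le r\ell\},\qquad S_r=\{x\in M:x_1=r\ell\}\qquad(1\le r\le s).$$
Each union $M_1\cup\dots\cup M_r$ is convex, and for $r<s$ it meets $M_{r+1}$ in $S_r$. This is also true when $\ell=0$. The valuation property therefore gives
$$s^a\varphi(K)=\varphi(M)=\sum_{r=1}^{s}\varphi(M_r)-\sum_{r=1}^{s-1}\varphi(S_r).\tag{1}$$
The projection $P_j$ preserves $x_1$ and commutes with $g_{j,s}$. Cutting $P_jM$ along the same hyperplanes thus gives
$$s^a\varphi(P_jK)=\varphi(P_jM)=\sum_{r=1}^{s}\varphi(P_jM_r)-\sum_{r=1}^{s-1}\varphi(P_jS_r).\tag{2}$$

Let $C$ be $M_r$ or $S_r$. Translation by $-(r-1)\ell e_1$ moves both $C$ and $P_jC$ into $Q$. Their Hausdorff distance is at most $R/s$, because $0\le x_j\le R/s$ on $M$. Hence
$$|\varphi(C)|\le b,\qquad|\varphi(C)-\varphi(P_jC)|\le\omega(R/s).$$
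From (1) and (2) we obtain
$$|\varphi(K)|\le 2s^{1-a}\,b,\qquad |\varphi(K)-\varphi(P_jK)|\le 2s^{1-a}\,\omega(R/s).$$
As $s\to\infty$, the first inequality gives (i) and the second gives (ii). $\square$

**Lemma 2 (volume).** *Let $k\ge1$ and let $\varphi\colon\mathcal K(\mathbb R^k)\to\mathbb R$ be a continuous translation-invariant valuation. Suppose that $\varphi(BK)=(\det B)\,\varphi(K)$ for all $K$ and all linear maps $B$ with $\det B>0$. Then $\varphi=c\operatorname{vol}_k$ for some $c\in\mathbb R$.*

*Proof.* Choose $c$ so that $\psi=\varphi-c\operatorname{vol}_k$ vanishes on the standard simplex $\Delta$. The valuation $\psi$ satisfies the same hypotheses as $\varphi$. Every $k$-simplex is a translate of some $B\Delta$ with $\det B>0$, so $\psi$ vanishes on all $k$-simplices.

A body of dimension less than $k$ is, after a translation, fixed by some $B$ with $\det B=2$. So $\psi$ vanishes on it too. Consequently $\psi$ is additive when a body is cut in two by a hyperplane.

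Triangulate a $k$-dimensional polytope $C$ into simplices $\Delta_i$, and cut successively along all hyperplanes spanned by their facets. This divides $C$ into $k$-dimensional cells, each lying in exactly one $\Delta_i$. The value of $\psi$ on $C$, and on each $\Delta_i$, is the sum of its values on the cells contained in that body. Hence $\psi(C)=\sum_i\psi(\Delta_i)=0$. By continuity, $\psi=0$. $\square$

For a linear map $A\colon V\to\mathbb R^k$, define $\xi_A\in(\Lambda^kV)^*$ by
$$\xi_A(v_1\wedge\dots\wedge v_k)=\det(Av_1,\dots,Av_k).$$
For $g\in \mathrm{SL}(V)$ and $B\in\mathrm{GL}_k(\mathbb R)$ we have
$$\xi_A\circ\Lambda^kg=\xi_{Ag},\qquad \xi_{BA}=(\det B)\,\xi_A.\tag{3}$$

**Lemma 3 (non-convexity of projection functions, cf. [BES]).** *Let $2\le k\le n-2$. There is a polytope $K\subset V$ for which no sublinear function $h\colon(\Lambda^kV)^*\to\mathbb R$ satisfies*
$$h(\xi_A)=\operatorname{vol}_k(AK)\qquad\text{for all surjective }A\colon V\to\mathbb R^k.$$

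*Proof.* Let $T\subset\mathbb R^2$ be an equilateral triangle of area $1$ centred at the origin. Write $V=\mathbb R^2\times\mathbb R^2\times\mathbb R^{k-2}\times\mathbb R^{n-k-2}$ and put
$$K=\operatorname{conv}\big((T\times\{0\})\cup(\{0\}\times T)\big)\times[0,1]^{k-2}\times\{0\}.$$
For $t\in\mathbb R$, the map $A_t(x,y,z,z')=(x+ty,z)$ is onto $\mathbb R^k$, and
$$A_tK=\operatorname{conv}(T\cup tT)\times[0,1]^{k-2}.$$
The vertices of $-\frac12T$ are the midpoints of the sides of $T$. So $-\frac12T\subset T\subset-2T$, and we get the following values.

| $t$ | $1$ | $-\frac12$ | $-2$ | $-1$ |
|---|---|---|---|---|
| $\operatorname{conv}(T\cup tT)$ | $T$ | $T$ | $-2T$ | regular hexagon |
| $\operatorname{vol}_k(A_tK)$ | $1$ | $1$ | $4$ | $2$ |

Only two rows of $A_t$ depend on $t$, and they do so affinely. Hence $q(t)=\xi_{A_t}$ is a vector-valued polynomial of degree at most $2$. Every such polynomial satisfies
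$$9\,q(-1)=2\,q(-2)+8\,q(-\tfrac12)-q(1),$$
as one checks on $1$, $t$ and $t^2$.

Suppose that $h$ exists. Composing $A_1$ with a reflection of $\mathbb R^k$ and using (3) gives $h(-q(1))=1$. Sublinearity now yields
$$18=9\,h(q(-1))\le 2\,h(q(-2))+8\,h(q(-\tfrac12))+h(-q(1))=8+8+1=17,$$
a contradiction. $\square$

## 3. Proof of the Theorem

For $\xi\in W^*$ let
$$\varphi_\xi(K)=h(\Phi K,\xi)=\max_{w\in\Phi K}\xi(w).$$
As a function of $\xi$ this is sublinear. As a function of $K$ it is a continuous translation-invariant real valuation, because support functions are additive under Minkowski addition. Equivariance says that
$$\varphi_\xi(gK)=\varphi_{\xi\circ\rho(g)}(K)\qquad(g\in\mathrm{SL}(V)).\tag{4}$$

The sets $\Phi K$ together span a non-zero invariant subspace of $W$, hence all of $W$. A non-zero $\xi$ therefore does not vanish on all of them. This shows:
$$\text{if }\xi\ne0,\text{ then }\varphi_\xi\text{ or }\varphi_{-\xi}\text{ takes a positive value.}\tag{5}$$

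**Step 1: $W$ is an exterior power.** Take the eigenbasis in the theorem of the highest weight, and let $\xi$ be the coordinate functional of the highest weight vector. Since $p_n=0$, we have $\xi\circ\rho(g_{n,s})=s^{p_1}\xi$. By (4),
$$\varphi_{\pm\xi}(g_{n,s}K)=s^{p_1}\varphi_{\pm\xi}(K).$$
Lemma 1(i) and (5) give $p_1\le1$. Thus the highest weight is $(1,\dots,1,0,\dots,0)$, and $W\cong\Lambda^kV$ for some $0\le k\le n-1$. If $k=0$, then $W\cong\mathbb R$. From now on let $W=\Lambda^kV$ with $1\le k\le n-1$.

**Step 2: there is a constant $c>0$ such that**
$$h(\Phi K,\xi_A)=c\operatorname{vol}_k(AK)\qquad\text{for all }K\text{ and all surjective }A\colon V\to\mathbb R^k.\tag{6}$$

Identify $\mathbb R^k$ with $\mathbb R^k\times\{0\}\subset V$. Let $\pi=P_{k+1}\cdots P_n\colon V\to\mathbb R^k$ be the coordinate projection, and put $\varphi=\varphi_{\xi_\pi}$.

Consider a block diagonal matrix $g=\operatorname{diag}(B,D)\in\mathrm{SL}(V)$, where $B$ is a $k\times k$ matrix with $\det B>0$. Then $\pi g=B\pi$, so (3) and (4) give
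$$\varphi(gK)=(\det B)\,\varphi(K).\tag{7}$$

For $j>k$, the matrix $g_{j,s}$ has this form with $\det B=s$. By Lemma 1(ii), $\varphi(K)=\varphi(P_jK)$ for all $K$ and all $j>k$. Hence $\varphi(K)=\varphi(\pi K)$.

Since $k<n$, every $B$ with $\det B>0$ occurs in (7). So Lemma 2 applies to the restriction of $\varphi$ to $\mathcal K(\mathbb R^k)$. We conclude that, for some $c\in\mathbb R$,
$$\varphi(K)=\varphi(\pi K)=c\operatorname{vol}_k(\pi K)\qquad\text{for all }K\in\mathcal K(V).$$

Again since $k<n$, the rows of a surjective $A$ can be completed to a matrix $g\in\mathrm{SL}(V)$. Then $A=\pi g$, and (3) and (4) give
$$h(\Phi K,\xi_A)=\varphi(gK)=c\operatorname{vol}_k(AK).$$
Both $\xi_\pi$ and $-\xi_\pi$ have the form $\xi_A$ with $A$ surjective, so (5) gives $c>0$.

**Step 3: conclusion.** For every $K$, the function $c^{-1}h(\Phi K,\cdot)$ is sublinear. So (6) and Lemma 3 exclude $2\le k\le n-2$. If $k=1$, then $W=V$. If $k=n-1$, then $W\cong V^*$ through the $\mathrm{SL}(V)$-equivariant isomorphism
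$$v_1\wedge\dots\wedge v_{n-1}\longmapsto\det(v_1,\dots,v_{n-1},\,\cdot\,).\tag{8}$$
This proves the Theorem. $\blacksquare$

## 4. A by-product: Ludwig's characterization

For $k=1$ and $k=n-1$, formula (6) determines $\Phi$. The proof therefore also yields Ludwig's theorem for continuous valuations, which is quoted in [HW, §1.1]. Recall that the projection body $\Pi K\subset V^*$ is defined by $h(\Pi K,u)=\operatorname{vol}_{n-1}(K|u^\perp)$ for unit vectors $u\in V$, where $K|u^\perp$ is the orthogonal projection of $K$ onto $u^\perp$.

**Corollary (Ludwig [L2]).** *Let $\Phi\colon\mathcal K(V)\to\mathcal K(W)$ be a continuous, translation-invariant, equivariant Minkowski valuation.*

*(a) If $W=V$, there is $c\ge0$ such that $\Phi K=c\,(K+(-K))$ for all $K$.*

*(b) If $W=V^*$, there is $c\ge0$ such that $\Phi K=c\,\Pi K$ for all $K$.*

*Proof.* If $\Phi$ is trivial, take $c=0$. Otherwise Step 2 applies.

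(a) For $k=1$ and $0\ne\xi\in V^*$, formula (6) with $A=\xi$ reads
$$h(\Phi K,\xi)=c\operatorname{vol}_1(\xi(K))=c\,h(K+(-K),\xi).$$

(b) Given a unit vector $u$, choose a rotation $g$ with $gu=e_n$ and put $A=\pi g$, where $k=n-1$. Then $\xi_A(v_1\wedge\dots\wedge v_{n-1})=\det(v_1,\dots,v_{n-1},u)$, so under (8) the functional $\xi_A$ is evaluation at $u$. The body $AK$ is congruent to $K|u^\perp$. Hence (6) reads $h(\Phi K,u)=c\,h(\Pi K,u)$. $\square$

## References

[A] S. Alesker, *Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture*, Geom. Funct. Anal. 11 (2001), 244–272.

[AB] S. Alesker and J. Bernstein, *Range characterization of the cosine transform on higher Grassmannians*, Adv. Math. 184 (2004), 367–379.

[Be] A. Bernig, *Centroid bodies and the convexity of area functionals*, arXiv:1305.1437.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras, Chapters 7–9*, Springer, 2005.

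[BI] D. Burago and S. Ivanov, *On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume*, Ann. of Math. 156 (2002), 891–914.

[BES] H. Busemann, G. Ewald and G. C. Shephard, *Convex bodies and convexity on Grassmann cones I–IV*, Math. Ann. 151 (1963), 1–41.

[H] H. Hadwiger, *Vorlesungen über Inhalt, Oberfläche und Isoperimetrie*, Springer, 1957.

[HW] J. Henkel and T. Wannerer, *Valuations in affine convex geometry*, arXiv:2304.13600; published as *Minkowski valuations in affine convex geometry*. Section numbers and the description of the proof refer to the arXiv version.

[K] D. A. Klain, *Even valuations on convex bodies*, Trans. Amer. Math. Soc. 352 (2000), 71–93.

[L1] M. Ludwig, *Projection bodies and valuations*, Adv. Math. 172 (2002), 158–168.

[L2] M. Ludwig, *Minkowski valuations*, Trans. Amer. Math. Soc. 357 (2005), 4191–4213.

[M] P. McMullen, *Valuations and Euler-type relations on certain classes of convex polytopes*, Proc. London Math. Soc. (3) 35 (1977), 113–135.

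[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
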